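\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Infinite and finite sequences of ground-state instabilities in the Dicke model with $A^{2}$ term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The instabilities of the rotating-wave Dicke model with $A^{2}$ term are studied analytically for any finite number $N$ of atoms. For every fixed strength of this term, we derive the strong-coupling splitting of the two lowest levels, including its prefactor and phase, with controlled errors. The formula proves that the ground state changes parity infinitely often. It also locates the zeros of the fidelity and gives the size of the Berry phase jumps. If the $A^{2}$ term grows with the coupling as the sum rule requires, we prove that the number of instabilities is finite but not zero.
\end{abstract}

\maketitle

\section{Introduction}

The Dicke model (DM) couples $N$ two-level atoms to one cavity mode \cite{dicke}. In the rotating-wave approximation (RWA) the excitation number is conserved, and the ground state passes through infinitely many level crossings, called instabilities, as the coupling grows \cite{Nar,Buzek}.

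The $A^{2}$ term removes this conservation law. It has been argued that the instabilities are an artifact of dropping terms from the minimal-coupling Hamiltonian \cite{KRZ,KRZ1}. Zhang, Liu, Chen and Wang \cite{Zhang} added the $A^{2}$ term to the RWA DM and found numerically, for $N=4$ and several fixed strengths, that the Berry phase and the fidelity still jump. This leaves open how much of the infinite sequence survives. It also leaves open what happens when the sum rule ties the $A^{2}$ term to the coupling.

The Hamiltonian is equivalent to the anisotropic DM, for which more has since been learned. For $N=1$, Xie et al.\ found one exact crossing \cite{Xie}. Chen, Duan, Braak and Chen obtained an infinite sequence for $N=1$, with one step checked numerically \cite{Chen}. For general $N$, Yu et al.\ predicted unending parity oscillations from exact diagonalization and from a perturbation theory that yields the first $N$ crossings \cite{Yu}, and also from an instanton estimate in an effective model \cite{Yu2}. Most recently, Li, Duan, Chen and Lin established one exact crossing for every $N$ \cite{Li}, at the point where the ground state factorizes (see also Ref.~\cite{Hwang}). To our knowledge no further crossing has been proved for $N\geq2$ at general anisotropy.

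In this paper we answer both questions for every $N$. The main result is the splitting formula (\ref{main}). It gives infinitely many crossings for any fixed $A^{2}$ term, at the couplings (\ref{lk}). The oscillation comes from a turning point under the tunneling barrier, a mechanism that Garg identified in spin systems \cite{Garg}. Under the sum rule, in contrast, the sequence ends. Section II sets up two exact representations of the model. Section III treats the first instability, the fixed $A^{2}$ term, the Berry phase and fidelity, and the sum rule. Section IV concludes.

\section{Model}

\subsection{The RWA DM with $A^{2}$ term as a double well}

The Hamiltonian of Ref.~\cite{Zhang} is
\begin{equation}\label{H}
H=\omega a^{\dagger}a+\omega_0J_z+\frac{\lambda}{\sqrt N}(a^{\dagger}J_-+aJ_+)+\varepsilon(a^{\dagger}+a)^2 ,
\end{equation}
with spin $j=N/2$ and positive parameters. We define
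\begin{equation}
\Omega=\sqrt{\omega^2+4\omega\varepsilon},\quad r=\frac{\omega}{\Omega},\quad \beta=\sqrt{1-r^2},\quad \delta=\frac{\omega_0}{\Omega},\quad h=\frac{2\omega\Omega}{N\lambda^2}.
\end{equation}
The Bogoliubov transformation of Ref.~\cite{Zhang}, followed by $b\to ib$ and $J_-\to-iJ_-$, turns $K=(H+\omega/2)/\Omega$ into
\begin{equation}\label{K}
K=b^{\dagger}b+\tfrac12+\delta J_z-g_1(b^{\dagger}J_-+bJ_+)-g_2(b^{\dagger}J_++bJ_-),\qquad g_1\pm g_2=\frac{\lambda\, r^{\mp1/2}}{\Omega\sqrt N}.
\end{equation}
The parity $(-1)^{b^\dagger b+J_z+j}$ is conserved. Let $E_\pm$ be the lowest energies of $H$ in the even and odd sectors, with states $\psi_\pm$. In the Fock basis the off-diagonal elements of $K$ are nonpositive and connect each sector. By the Perron--Frobenius theorem, $E_\pm$ is simple in its sector and $\psi_\pm$ has coefficients of one strict sign there. Hence $E_\pm$ is analytic in the parameters. An instability, meaning a degenerate ground state, occurs exactly when $E_+=E_-$.

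Put $x=\sqrt{h/2}\,(b+b^\dagger)$, $p=-ih\partial_x$ and $S_{x,y}=J_{x,y}/j$. Then
\begin{equation}\label{cH}
\mathcal H\equiv hK+\tfrac12=\tfrac12(p^2+x^2+1)-xS_x+rpS_y+h\delta J_z .
\end{equation}
Here $pS_y=hT\partial_x$, where $T=(J_--J_+)/2j$ is real and antisymmetric. We write the eigenvalues of $\mathcal H$ as $h\nu$, and let $v_0$ be the positive unit vector with $S_xv_0=v_0$.

Let $Q=p^2+(x-S_x)^2+1-S_x^2\geq h$. The operator $Q+2pS_y+h$ is nonnegative, because it is the antinormally ordered form of the matrix
\[
x^2+p^2+1-2xS_x+2pS_y\geq(\sqrt{x^2+p^2}-1)^2 .
\]
Since $\mathcal H=\frac{1-r}2Q+\frac r2(Q+2pS_y)+h\delta J_z$, we obtain
\begin{equation}\label{bound}
\mathcal H\geq\tfrac{1-r}{2}\,Q-h\left(\tfrac r2+j|\delta|\right),\qquad \tfrac12-r-j|\delta|\leq\nu_{\min}\leq\tfrac12 .
\end{equation}
The upper bound comes from the coherent state at $x=1$ times $v_0$.

\subsection{Exact equations in a coherent-state basis}

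Set $g=\sqrt{g_1g_2}$, $G=2(g_1^2+g_2^2)$ and $D=g_1^2-g_2^2$. The interaction in Eq.~(\ref{K}) is $-b^\dagger\mathcal C-b\,\mathcal C^\dagger$ with $\mathcal C=g_1J_-+g_2J_+$. We use the nonorthogonal one-atom basis $|\pm\rangle=|{\downarrow}\rangle\pm\sqrt{g_2/g_1}\,|{\uparrow}\rangle$, familiar from the case $N=1$ \cite{Chen}. For one atom,
\[
\mathcal C|\pm\rangle=\pm g|\pm\rangle,\qquad 2g\,\mathcal C^\dagger|\pm\rangle=\pm\left(\tfrac G2|\pm\rangle-D|\mp\rangle\right),\qquad J_z|\pm\rangle=-\tfrac12|\mp\rangle .
\]
Let $|u,m\rangle$ be $e^{2gub^\dagger}|0\rangle$ times the permutation average of $|+\rangle^{\otimes(j+m)}|-\rangle^{\otimes(j-m)}$. The functions $\Phi_m(u)=\langle u,m|\psi\rangle$ extend from real $u$ to entire (Bargmann) functions, and they determine $\psi$. Parity acts as $\Phi_m(u)\to\Phi_{-m}(-u)$.

On $|u,m\rangle$ we have $b=2gu$ and $b^\dagger=\partial_u/2g$. The Schr\"odinger equation therefore becomes
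\begin{align}
(u-m)\Phi_m'&=[\rho-G(j^2-um)]\Phi_m+F_m[\Phi],\label{ode}\\
F_m[\Phi]&=(j+m)\left(\tfrac\delta2-Du\right)\Phi_{m-1}+(j-m)\left(\tfrac\delta2+Du\right)\Phi_{m+1},\nonumber
\end{align}
where $\rho=\nu-\frac12+r^2/2h$. For the ground state, Eq.~(\ref{bound}) gives
\begin{equation}\label{rho}
-r-j\delta\leq\rho-\frac{N\omega\lambda^2}{4\Omega^3}\leq0 .
\end{equation}
The characteristics of Eq.~(\ref{ode}) are $u_t=m+(u-m)e^{-t}$. If they start in $[-j,j]$, they stay there for $t\geq0$.

\section{Ground state property}

\subsection{The first instability, and the case of one atom}

Note that $\delta/2-Dj=(\omega_0\Omega-\lambda^2)/2\Omega^2$. When this vanishes, $|j,j\rangle$ is an eigenvector with positive Fock coefficients. Its even and odd parts are then $\psi_\pm$, so $E_+=E_-$. This is the crossing of Ref.~\cite{Li}. We show that it is the first one: \emph{for every $N$, the ground state is unique and even if}
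\begin{equation}\label{lc}
\lambda^2<\omega_0\sqrt{\omega^2+4\omega\varepsilon}.
\end{equation}

Under this condition $\delta/2\pm Du>0$ on $[-j,j]$. Integrating the imaginary-time equation along the characteristics and iterating shows that $e^{-tK}$ preserves the property $\Phi\geq0$ on $[-j,j]$. The state with no bosons and no excited atoms has $\Phi\equiv1$, and it overlaps $\psi_+$. Letting $t\to\infty$ gives $\Phi^+\geq0$.

Suppose a nonnegative solution of Eq.~(\ref{ode}) has $\Phi_m(u)=0$. Integration along $u_t$ shows that $\Phi_m$ and $\Phi_{m\pm1}$ vanish on the segment from $u$ to $m$. Repeating this, all components vanish at $u$, then on an interval, and then identically. Thus $\Phi^+>0$ on $[-j,j]$. If $E_-=E_+$, some real combination $\Phi^+-c\,\Phi^-$ would be a nonzero nonnegative solution with a zero, which is impossible. Continuity from $\lambda=0$ gives $E_+<E_-$.

For one atom all instabilities can be identified. \emph{For $N=1$ the ground state is degenerate if and only if $\lambda^2=\omega_0\Omega$ or its value of $\rho$ is a positive integer.}

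The determinant of two solutions of Eq.~(\ref{ode}) is proportional to $(u^2-\frac14)^\rho$. Degeneracy therefore requires $\rho\in\{0,1,\dots\}$. If $\rho=0$, the values $\Phi(\frac12)$ of the two states span $\mathbb C^2$, and Eq.~(\ref{ode}) at $u=m=\frac12$ forces $\delta=D$, that is, $\lambda^2=\omega_0\Omega$.

Conversely, let $\rho$ be a positive integer. The exponents at $u=\frac12$ are $0$ and $\rho$, and the larger one gives a holomorphic solution that vanishes there. A ground state with nonnegative Fock coefficients gives a second one, with $\Phi_{1/2}(\frac12)>0$. So all solutions are holomorphic at $\frac12$, and by parity at $-\frac12$. They are entire, and of exponential type because the coefficient matrix is bounded at infinity. Hence they are all eigenstates. This supplies the step that was checked numerically in Ref.~\cite{Chen}.

\subsection{Infinitely many instabilities for a fixed $A^{2}$ term}

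\emph{Fix any $N\geq1$ and $\omega,\omega_0,\varepsilon>0$. As $\lambda\to\infty$,}
\begin{equation}\label{main}
E_--E_+=\Delta_0\,[1+o(1)]\,[\sin\pi\Theta+O(1/\lambda)],
\end{equation}
\emph{where}
\begin{equation}
\Delta_0=\frac{8\Omega\beta^{3/2}}{r\sqrt{\pi h}}\left(\frac{r}{1+\beta}\right)^{\beta}e^{-I/h},\qquad
I=\beta+r^2\ln\frac{1+\beta}{r},\qquad
\Theta=\frac{r^2}{2h}+\frac{N+\beta}{2}.
\end{equation}
\emph{For each sufficiently large integer $k$, the splitting has exactly one zero $\lambda_k$ with $|\Theta-k|\leq\frac12$. This zero is simple, and}
\begin{equation}\label{lk}
\lambda_k^2=\frac{4\Omega^3}{N\omega}\left(k-\frac N2-\frac{\sqrt{\omega\varepsilon}}{\Omega}\right)+O(k^{-1/2}).
\end{equation}

The proof follows $\psi_\pm$ from the well at $x=1$ to the point $x=0$, where a Wronskian gives the splitting. Throughout, $C$ and $c$ denote positive constants independent of $h$.

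\subsubsection{The wells}

With $\xi=(x-1)/\sqrt h$,
\[
\mathcal H=(1+\sqrt h\,\xi)(1-S_x)+\sqrt h\,rT\partial_\xi+h\left[\tfrac12(\xi^2-\partial_\xi^2)+\delta J_z\right].
\]
Take a parity eigenfunction with bounded $\nu$, normalized by $\int_{x>0}|\psi|^2d\xi=\sqrt{\pi\beta}$. Write $\psi=fv_0+\sqrt h\,\chi$ with $\chi\perp v_0$. Since $Q=p^2+(x-1)^2+2x(1-S_x)$, Eq.~(\ref{bound}) gives
\[
\int_{x>0}\left(|\partial_\xi\psi|^2+\xi^2|\psi|^2+|\chi|^2\right)d\xi\leq C .
\]
Along a subsequence $h\to0$, therefore, $f$ converges in $L^2$ and locally uniformly, and $\chi$ converges weakly. We have $(1-S_x)Tv_0=Tv_0/j$ and $|Tv_0|^2=1/2j$. The order $\sqrt h$ of the eigenvalue equation, and the order $h$ of its $v_0$ component, give in the limit
\[
\chi=-rjf'\,Tv_0,\qquad \tfrac12(\xi^2f-\beta^2f'')=\nu f .
\]

Now let $f_0=e^{-\xi^2/2\beta}$ and take the trial function $f_0v_0-\sqrt h\,rjf_0'Tv_0$, cut off near $x=0$ and extended by parity. Applying $\mathcal H-h\beta/2$ to it gives a term $O(h)$ orthogonal to $v_0$, plus $O(h^{3/2})$. So the lowest eigenvalues $\nu_\pm$ tend to $\beta/2$, and $f\to f_0$ for a suitable sign of $\psi_\pm$. Orthogonal states of one parity have orthogonal limits, so the next eigenvalue in each sector is at least $3\beta/2-o(1)$. Pairing the residual of the trial function with $\psi_\pm$ gives $\nu_\pm-\beta/2=O(\sqrt h)$.

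To count zeros we also allow the complex couplings $\lambda(1+\sigma h)$ with $|\sigma|\leq r^{-2}$, keeping $h$ and $x$ fixed. Up to a constant, this adds $\sigma h\mathcal V$ to $\mathcal H$, where $\mathcal V=1-xS_x+rpS_y$. In a normalized state,
\[
|\langle\mathcal V\rangle|\leq\langle Q\rangle+2\langle Q\rangle^{1/2}\leq C\sqrt h\,\langle Q/h\rangle .
\]
By Eq.~(\ref{bound}), this is a form perturbation of $\mathcal H/h+C$ of relative size $O(\sqrt h)$. Thus $\nu_\pm$ are analytic in $\sigma$, and $\nu_\pm$ and $\psi_\pm$ change by $O(\sqrt h)$, the latter in the form norm \cite{Kato}. Uniformly in $\sigma$, the functions $\psi_\pm$ are bounded and
\begin{equation}\label{well}
\nu_\pm=\tfrac\beta2+O(\sqrt h),\qquad \psi_\pm|_{x=1}\to v_0,\qquad \int_0^\infty\psi_+^T\psi_-\,dx=\sqrt{\pi\beta h}\,[1+o(1)].
\end{equation}
All estimates below are also uniform in $\sigma$.

\subsubsection{Decay rates under the barrier}

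From now on a prime means $d/dx$. The vector $Y=(\psi,h\psi')$ satisfies $hY'=(M+hB)Y$, with
\begin{equation}\label{sys}
M=\begin{pmatrix}0&1\\x^2+1-2xS_x&2rT\end{pmatrix},\qquad
B=2\begin{pmatrix}0&0\\ \delta J_z-\nu+\sigma(1-xS_x)&\sigma rT\end{pmatrix}.
\end{equation}
Define the antisymmetric form
\[
W[(\chi,\chi_1),(\psi,\psi_1)]=\tfrac12(\chi_1^T\psi-\chi^T\psi_1)+r\chi^TT\psi .
\]
It obeys $W[MY,Z]+W[Y,MZ]=0$, so it pairs only opposite eigenvalues of $M$. For two solutions, $W'=(\nu_\psi-\nu_\chi)\chi^T\psi$. This gives a formula of Herring's type \cite{Herring},
\begin{equation}\label{herring}
(\nu_--\nu_+)\int_0^\infty\psi_+^T\psi_-\,dx=-W[Y_+,Y_-](0).
\end{equation}
For $\sigma\neq0$ the last two identities need $r(1+\sigma h)$ in place of $r$ in $W$. The difference is $O(h)$ times the product of the norms, which is absorbed in the errors below.

The vector $(v,\kappa v)$ is an eigenvector of $M$ when
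\begin{equation}\label{pencil}
\frac{(x+r\kappa)J_++(x-r\kappa)J_-}{2j}\,v=\frac{x^2+1-\kappa^2}{2}\,v .
\end{equation}
The matrix on the left has eigenvalues $\pm s\sqrt{x^2-r^2\kappa^2}$, where $s=|m|/j$. Hence the eigenvalues of $M$ are
\[
\pm\beta_s\pm\sqrt{\beta_s^2-P_s},\qquad P_s=\sqrt{(x^2+1)^2-4s^2x^2},\qquad \beta_s^2=\tfrac12(x^2+1+P_s)-s^2r^2 ,
\]
where the two distinct roots for $s=0$ are counted once each.

Let $|x|\leq1$. For $s=1$ the roots are $\pm\beta\pm w$, with $w=\sqrt{x^2-r^2}$. For $s<1$ we have $P_s\geq1-x^2$, so
\[
\beta_s>\beta,\qquad \beta_s^2-P_s=\frac{2s^2x^2}{x^2+1+P_s}-s^2r^2\leq s^2(x^2-r^2).
\]
From here on $\kappa=\beta-w$. The inequalities imply two separation properties.

(a) For $r<x\leq1$, there are $N$ eigenvalues with real part above $\kappa$ and $N$ with real part below $-\kappa$. Here $\kappa>0$, except for a simple zero at $x=1$.

(b) For some $x_1\in(r,1)$, the spectrum on $[-x_1,x_1]$ consists of four groups with strictly ordered real parts: $N-1$ eigenvalues, the pair $\beta\pm w$, the pair $-\beta\pm w$, and $N-1$ eigenvalues. The first two groups have positive real part and the last two have negative real part.

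\subsubsection{Dominance and transport}

We use a standard dichotomy estimate \cite{Coppel}. Suppose that on a compact interval the spectrum splits continuously into an upper and a lower group, with strictly separated real parts. Let $\theta=|Y_{\rm lower}|/|Y_{\rm upper}|$ be the ratio of the spectral components of a solution. If $\theta=O(1)$ at the left end $x_0$, then
\begin{equation}\label{cone}
\theta(x)\leq C\left[h+\theta(x_0)\,e^{-c(x-x_0)/h}\right].
\end{equation}
The same holds backward from the right end, with the groups exchanged.

To prove Eq.~(\ref{cone}), subtract a smooth scalar from $M$ so that the groups lie on opposite sides of the imaginary axis. This does not change $\theta$. Measure the upper and lower components in the equivalent norms $(\int_0^\infty|e^{\mp tM}\,\cdot\,|^2dt)^{1/2}$. In these norms $h\theta'\leq-c\theta+Ch(1+\theta)^2$, and Eq.~(\ref{cone}) follows.

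Next put
\[
R=\tfrac12(x^2+1-\kappa^2)=r^2+\beta w=1-\beta\kappa,\qquad \zeta^{\pm1}=\frac{x\pm r\kappa}{R},\qquad v=\zeta^{J_z}v_0,\qquad \tilde v=\zeta^{-J_z}v_0 .
\]
By Eq.~(\ref{pencil}), $V=(v,\kappa v)$ and $\tilde V=(\tilde v,-\kappa\tilde v)$ are eigenvectors of $M$ for $\kappa$ and $-\kappa$. The identities $v_0^TJ_\pm v_0=j$ and $v_0^TJ_zv_0=v_0^T\{J_z,J_\pm\}v_0=0$ give
\[
\tilde v^Tv=1,\qquad \tilde v^TJ_zv=\tilde v^Tv'=0,\qquad \tilde v^TTv=r\kappa/R,\qquad \tilde v^TTv'=\tfrac12(r\kappa/R)' .
\]
Therefore
\[
n\equiv W[\tilde V,V]=-\beta\kappa w/R,\qquad W[\tilde V,V']=n'/2,\qquad W[\tilde V,BV]=\nu-\sigma\beta\kappa .
\]
Suppose a solution has the form $Y=y[V+O(h)]$ on a path where $\kappa wR\neq0$, with $y=W[\tilde V,Y]/n$. Differentiating $y$ gives the first of the equations
\begin{equation}\label{transport}
\frac{y'}{y}=\frac\kappa h-\frac{n'}{2n}+\frac{\nu-\sigma\beta\kappa}{n}+O(h),\qquad
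\frac{\tilde y'}{\tilde y}=-\frac\kappa h-\frac{n'}{2n}-\frac{\nu-\sigma\beta\kappa}{n}+O(h).
\end{equation}
The second holds in the same way for a solution $\tilde y[\tilde V+O(h)]$.

At $\nu=\beta/2$, and without the error term, the first equation is solved by $\alpha e^{\varphi/h}$, where
\begin{equation}\label{alpha}
\varphi=\int_1^x\kappa\,dx,\qquad
\alpha=\frac{2\sqrt{\beta R/w}}{x+w+1-\beta}\left(\frac{x+w}{1+\beta}\right)^{(1+\beta)/2}\exp\left(\sigma\int_1^x\frac Rw\,dx\right).
\end{equation}
This is checked by differentiation, using $(x+w-1+\beta)\kappa=(1-x)(x+w+1-\beta)$. The function $\alpha$ is smooth at $x=1$, and $\alpha(1)=1$.

\subsubsection{From the well into the barrier}

Let $Y$ be $Y_+$ or $Y_-$. Parity says that $Y_\pm(0)=\pm\Sigma Y_\pm(0)$, where $\Sigma=e^{i\pi(J_z+j)}\,{\rm diag}(1,-1)$. This matrix is orthogonal and anticommutes with $M(0)$. Hence
\begin{equation}\label{parity}
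Y_\pm(0)=U_\pm\pm\Sigma U_\pm ,
\end{equation}
where $U_\pm$ is the component belonging to the eigenvalues with positive real part. Equation (\ref{cone}) now applies with $\theta(0)=1$. So the components with negative real part are $O(h)|Y|$ at $x_1$. By (a), the lowest $N$ components remain $O(h)|Y|$ on $[x_1,1]$.

Since $\psi$ is bounded and $h^2\psi''=O(|\psi|+|h\psi'|)$, interpolation shows that $Y$ is bounded near $x=1$. The highest $N$ components are exponentially damped in the backward direction. Integrating their equation backward from a fixed point slightly beyond $1$ shows that they are $O(h)$ at $x=1$, where $|Y|\geq1-o(1)$. By Eq.~(\ref{cone}) they are $O(h)|Y|$ on $[x_1,1]$.

The two remaining eigenvalues merge at $x=1$, so we use the basis $V$ and $X=(V-\tilde V)/2\kappa$. It is smooth and independent on $[x_1,1]$, and $MX=V-\kappa X$. The coordinates in $Y=yV+zX+O(h)|Y|$ satisfy
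\begin{align*}
hy'&=\kappa y+z+hb_1y+O(h|z|+h^{3/2}|Y|),\\
hz'&=-\kappa z+hb_2y+O(h|z|+h^{3/2}|Y|).
\end{align*}
Here $b_1$ and $b_2$ are the $V$ and $X$ coordinates of $BV-V'$ at $\nu=\beta/2$. Returning to the basis $V,\tilde V$ shows that $b_1+b_2/2\kappa=\alpha'/\alpha$. In particular $b_2/2\kappa$ is smooth.

Let $d=z/(hy)-b_2/2\kappa$. It is $O(1)$ at $x_1$, because the $\tilde V$ component is $O(h)|Y|$ there. As long as $|d|\leq h^{-1/4}$,
\[
hd'=-2\kappa d+O(\sqrt h),\qquad y'/y=\kappa/h+\alpha'/\alpha+d+O(\sqrt h).
\]
Since $\kappa\geq c(1-x)$, integration gives
\[
|d|\leq Ce^{-c(x-x_1)/h}+\frac{C\sqrt h}{1-x+\sqrt h}.
\]
Thus $d$ stays bounded up to $x=1$, and $\int|d|\,dx\to0$. Also $y(1)\to1$ by Eq.~(\ref{well}). We conclude that
\begin{equation}\label{x1}
Y_\pm(x_1)=c_\pm\,\alpha\, e^{\varphi/h}\,[V+O(h)]\big|_{x_1},\qquad c_\pm\to1 .
\end{equation}

\subsubsection{Across the turning point}

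The rates $\beta\pm w$ merge at $x=r$ and are complex for $|x|<r$. Let $V_1$ and $V_2$ be the continuations of $V$ to $x=0$ passing above and below $r$. By (b) and Eq.~(\ref{cone}), the highest $N-1$ components of $Y$ stay $O(h)|Y|$ on $[0,x_1]$. Hence
\[
U=y_1V_1+y_2V_2+O(h)|U| .
\]
We find $y_1$ by pairing $Y$ with an auxiliary solution in the complex plane.

Let $x_*=-l+il'$, where $l>0$ is small and $l'>0$ is then chosen much smaller. Both are independent of $h$. Consider the segments from $x_*$ to $x_1$ and from $x_*$ to $0$. Each has a direction $e^{-i\vartheta}$ with $\vartheta$ small and $\vartheta\geq l'/2$. Along it the leading matrix is $e^{-i\vartheta}M$, and the ordering (b) persists by continuity.

Moreover, ${\rm Re}(e^{-i\vartheta}w)>0$ on both segments. Indeed, $0\leq\arg w\leq\pi/2$ where ${\rm Re}\,x\geq0$, and $\arg w=\pi/2+O(ll')$ elsewhere. So the eigenvalue $-e^{-i\vartheta}\kappa$ is strictly separated in real part from $N+1$ eigenvalues above it and $N$ below it.

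Solutions of Eq.~(\ref{sys}) are entire and form a space of dimension $2N+2$. There is therefore a solution $Z\neq0$, with the same $\nu$ as $Y$, whose $N$ lower components vanish at $x_*$ and whose $N+1$ upper components vanish at $x_1$. Apply Eq.~(\ref{cone}) forward on both segments. Apply it backward from $x_1$ to $x_*$, from $x_1$ to $0$ along the real axis, and then from $0$ to $x_*$. The result is $Z=\tilde y[\tilde V+O(h)]$ on both segments.

By Eqs.~(\ref{well}) and (\ref{transport}), the product $\tilde y\,n\,\alpha\, e^{\varphi/h}$ takes the same value at $x_1$ and at $0$, up to a factor $1+O(\sqrt h)$. The Wronskian $W[Z,Y]$ is constant. Evaluating it at these two points and using Eq.~(\ref{x1}) gives
\[
y_1+O(h)|U|=c_\pm\,\alpha(0)\,e^{\varphi(0)/h}\,[1+O(\sqrt h)].
\]
The mirror paths in the lower half-plane give $y_2$.

Passing above $r$, we arrive at $x=0$ with $w=ir$, $\zeta=e^{-i\pi/2}$, $R/w=\beta-ir$ and $n=-\beta$. Equation (\ref{alpha}) gives
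\[
2\varphi(0)=\int_1^0\frac Rw\,dx=-I+\frac{i\pi r^2}{2},\qquad
\alpha(0)=\sqrt{\frac{2\beta}{r}}\left(\frac r{1+\beta}\right)^{\beta/2}e^{i\pi(\beta-1)/4}\,e^{2\sigma\varphi(0)} .
\]
Thus $\sigma$ only replaces $1/h$ by $1/h+2\sigma$. Up to $O(h)$, this is the value of $1/h$ at the shifted coupling. With $\Theta$ and $e^{-I/h}$ evaluated at that coupling,
\begin{equation}\label{U}
U_\pm=c_\pm\Lambda\left[e^{i\pi(\Theta-j-1/2)/2}V_1+e^{-i\pi(\Theta-j-1/2)/2}V_2+O(\sqrt h)\right],\qquad
\Lambda^2=\frac{2\beta}{r}\left(\frac r{1+\beta}\right)^{\beta}e^{-I/h}.
\end{equation}

\subsubsection{The splitting and its zeros}

At $x=0$ we have $\Sigma V_1=e^{i\pi j}\tilde V_1$ and $\Sigma V_2=e^{-i\pi j}\tilde V_2$. Equations (\ref{parity}) and (\ref{U}) then yield
\[
W[Y_+,Y_-](0)=W[\Sigma U_+,U_-]+W[\Sigma U_-,U_+]=-4\beta\,c_+c_-\Lambda^2\,[\sin\pi\Theta+O(\sqrt h)].
\]
Inserting this and Eq.~(\ref{well}) into Eq.~(\ref{herring}) proves Eq.~(\ref{main}), since $E_--E_+=\Omega(\nu_--\nu_+)$.

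Finally, choose the real reference coupling so that $\Theta=k$. At the shifted coupling $\Theta=k+r^2\sigma+O(h)$, so the allowed $\sigma$ cover the disc $|\Theta-k|\leq\frac12$. On this disc $(E_--E_+)/\Delta_0$ is analytic and equals $\sin\pi\Theta+o(1)$. By Rouch\'e's theorem it has exactly one zero, which is simple. The zero is real because nonreal zeros come in conjugate pairs. Equation (\ref{main}) places it at $\Theta=k+O(\sqrt h)$, which is Eq.~(\ref{lk}). This completes the proof.

The proof never used the sign of $\delta$. A spin rotation by $\pi$ about the $x$ axis exchanges $g_1$ and $g_2$ and reverses $\delta$. So the anisotropic DM has infinitely many ground-state crossings for every $N$ and every fixed positive ratio $g_2/g_1\neq1$.

\subsection{Berry phase and fidelity}

The ground states on the two sides of $\lambda_k$ have opposite parity. The fidelity across each $\lambda_k$ is therefore exactly zero.

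The Berry phases of Ref.~\cite{Zhang} are $\gamma_{1A}=2\pi\langle J_z\rangle$ and $\gamma_{2A}=2\pi\langle b^\dagger b\rangle$. By the Hellmann--Feynman theorem, $\omega_0\gamma_{1A}+\Omega\gamma_{2A}$ equals $2\pi(E-\lambda\,\partial_\lambda E)$ plus a constant. Equation (\ref{main}) holds on complex discs, so Cauchy's estimate allows us to differentiate it. Since $\lambda\,\partial_\lambda\Theta=2k+O(1)$ at $\lambda_k$,
\begin{equation}
\big[\omega_0\gamma_{1A}+\Omega\gamma_{2A}\big]_{\lambda_k-0}^{\lambda_k+0}=4\pi^2k\,\Delta_0(\lambda_k)\,[1+o(1)].
\end{equation}
The jumps never cease, but they decay as $k^{3/2}e^{-2Ik/r^2}$. At any finite resolution, the Berry phases reveal only finitely many of these jumps.

\subsection{Finitely many instabilities under the sum rule}

For real atoms, the Thomas--Reiche--Kuhn sum rule gives $\varepsilon=\varepsilon_0\lambda^2$ with $\varepsilon_0\geq1/\omega_0$ \cite{KRZ1}. We treat a wider family. \emph{Let $\varepsilon=\varepsilon_0\lambda^q$ with $\varepsilon_0>0$ and $\frac43<q<4$. For every $N$, the number of instabilities is finite and at least one.}

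For $q<4$ the equation $\lambda^2=\omega_0\Omega$ has one positive root, and by Sec.~III\,A this is the first instability. For example, $\varepsilon=\lambda^2/\omega_0$ gives $\lambda^2=(2+\sqrt5)\,\omega\omega_0$. Since $E_--E_+$ is analytic, it remains to exclude degeneracy at large $\lambda$.

In that limit $G\sim\lambda^{2-q/2}$ diverges. The quantities $\eta\equiv D/\sqrt G\sim\lambda^{1-3q/4}$ and $\delta/D\sim\lambda^{q/2-2}$ vanish as powers of $\lambda$. By Eq.~(\ref{rho}), $|\rho|$ is also bounded by a negative power of $\lambda$. For $N=1$ the claim now follows from Sec.~III\,A, so let $N\geq2$.

Put $\phi_m=e^{-Gju}\Phi_m$ and $\tau=u+j$. Equation (\ref{ode}) becomes
\begin{equation}\label{ode2}
(u-m)\phi_m'=[\rho-G(j-m)\tau]\phi_m+F_m[\phi].
\end{equation}
For $|m|<j$, integration along the characteristics gives
\begin{equation}\label{int}
\phi_m(u)=\int_0^\infty\exp\Big[\rho t-G(j-m)\int_0^t(j+u_{t'})\,dt'\Big]F_m(u_t)\,dt .
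\end{equation}
Here $j+u_t\geq\max(1-e^{-t},\tau/N)$. Let $\|\cdot\|$ be the maximum norm on $[-j,j]$, and let $L_m=\|\phi_{m-1}\|+\|\phi_{m+1}\|$. Equations (\ref{int}) and (\ref{ode2}) imply
\begin{equation}\label{est}
|\phi_m|\leq\frac{CDL_m}{\sqrt G+G\tau},\qquad |(u-m)\phi_m'|\leq CDL_m\qquad(|m|<j).
\end{equation}

Suppose the ground state is degenerate along a sequence $\lambda\to\infty$. Then there is a nonzero real ground state with $\phi_{-j}(-j)=0$. Since $\delta/2\neq Dj$, Eq.~(\ref{ode2}) at $u=m=-j$ forces
\begin{equation}\label{zero}
\phi_{1-j}(-j)=0 .
\end{equation}
By Eq.~(\ref{est}), $|\phi_{1-j}|\leq CDL_{1-j}\tau$. Solving the equation for $m=-j$ then gives
\[
|\phi_{-j}|=\left|\int_0^\tau(\tau/\tau')^\rho\,e^{-NG(\tau-\tau')}F_{-j}\,\frac{d\tau'}{\tau'}\right|\leq C\eta^2L_{1-j}.
\]
Thus $\|\phi_{-j}\|\leq C\eta^2\|\phi_{2-j}\|$. Induction upward in $m$, using Eq.~(\ref{est}), gives $\|\phi_m\|\leq C\eta\|\phi_{m+1}\|$ for $|m|<j$. We may therefore normalize $\|\phi_j\|=1$, and then $\|\phi_m\|=O(\eta^{j-m})$ for all $m$.

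For $m=j$, subtract from Eq.~(\ref{ode2}) its value at $u=j$ and integrate:
\[
\phi_j(u)-\phi_j(j)=\int_0^\infty e^{\rho t}\,[F_j(u_t)-F_j(j)]\,dt .
\]
Use the first bound of Eq.~(\ref{est}) for $t<\ln G$, and the second for $t>\ln G$. The integral is $O(\eta^2\ln G)$. After a choice of sign, $\phi_j\to1$ uniformly.

In Eq.~(\ref{int}) the term containing $\phi_{m-1}$ contributes only $O(\eta^{j-m+2})$. Set $u=-j+\xi/\sqrt G$ and rescale $t$ by $1/\sqrt G$. By dominated convergence and downward induction, $\phi_m/(-j\eta)^{j-m}$ converges locally uniformly in $\xi\geq0$ to $f_m$, where $f_j=1$ and
\[
f_m(\xi)=(j-m)\int_0^\infty e^{-(j-m)[\xi t+(j+m)t^2/2]}\,f_{m+1}\big(\xi+(j+m)t\big)\,dt\qquad(|m|<j).
\]
All these functions are positive. In particular $f_{1-j}(0)>0$, which contradicts Eq.~(\ref{zero}). The claim is proved.

The exponent $4/3$ cannot be lowered. For $N=1$ and $0\leq q<4/3$, Eq.~(\ref{rho}) gives $\rho\to\infty$, so there are infinitely many instabilities by Sec.~III\,A.

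\section{Conclusions}

For every finite $N$, a fixed $A^{2}$ term leaves the RWA DM with infinitely many ground-state crossings. They become equally spaced in $\lambda^2$, with spacing $4\Omega^3/N\omega$, and the splitting between them is given by Eq.~(\ref{main}). When the $A^{2}$ term obeys the sum rule, the sequence ends, but its first member survives. These statements concern the Hamiltonian (\ref{H}), and they do not conflict with the no-go theorem for the full minimal-coupling model \cite{KRZ1}.

Our error estimates hold at fixed $N$, and we have not counted the crossings at intermediate coupling. For $N\geq2$, the growth laws with $0<q\leq4/3$ remain open.

\end{document}
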